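\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{notn}[lem]{Definition/Notation}
\newtheorem{fact}[lem]{Fact}
\newtheorem{disc}[lem]{Remark}
\newtheorem{ex}[lem]{Example}

\newcommand{\ext}{\operatorname{Ext}}
\newcommand{\tor}{\operatorname{Tor}}
\newcommand{\rhom}{\mathbf{R}\!\operatorname{Hom}}
\newcommand{\lot}{\otimes^{\mathbf{L}}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\proj}{\operatorname{Proj}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
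\newcommand{\slc}[1]{\langle #1\rangle}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[Eventual vanishing over toric rings]{Eventual vanishing of (co)homology
for divisorial modules over toric rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a normal toric ring $R$ with canonical module $\omega$ is
Gorenstein whenever $\ext^i_R(\omega,R)=0$ for $i\gg0$. This settles the
asymptotic form of the commutative Tachikawa conjecture for toric rings over
any field. It follows from a criterion for freeness of arbitrary reflexive
modules of rank 1. When the singularity is isolated, we determine all pairs of
such modules with eventually vanishing Tor or Ext, and we deduce that
$R$ and $\omega$ are the only semidualizing modules. Finally, we show by example
that the last statement fails for isolated rational singularities in every
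dimension at least 3.
\end{abstract}

\maketitle

\section*{Introduction}

The commutative version of Tachikawa's conjecture was formulated by Avramov,
Buchweitz and \c{S}ega~\cite{abs}. For a Cohen-Macaulay local ring $R$ with
canonical module $\omega$, it predicts that $R$ is Gorenstein when
$\ext_R^{i}(\omega,R)=0$ for all $i\geq1$. It is known for generically
Gorenstein rings~\cite{abs,hh}, and for positively graded algebras over fields
of characteristic different from 2 by work of Lyle, Monta\~no and
Sather-Wagstaff~\cite{lms}. The proofs of these results rely on vanishing that
starts in degree 1.

Avramov, Buchweitz and \c{S}ega also asked whether vanishing in any
$\dim(R)+1$ consecutive positive degrees is enough. B\"ohmler and
Marczinzik~\cite{bm} recently showed that it is not. What remains of this
question is its asymptotic form: \emph{if $\ext^i_R(\omega,R)=0$ for
$i\gg0$, must $R$ be Gorenstein?} It is a special case of the problem of
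Tor-persistence of Avramov, Iyengar, Nasseh and Sather-Wagstaff~\cite{ains},
which asks whether $\tor^R_i(A,A)=0$ for $i\gg0$ forces $A$ to have finite
projective dimension. Both have positive answers in residue characteristic 2
by~\cite[Corollary B]{tp}. In other characteristics the asymptotic question is,
to our knowledge, open even for normal domains.

In this article we answer it for all normal toric rings, that is, for the
semigroup rings of rational polyhedral cones. We do not settle it for
general rings. We call a finitely generated reflexive module of rank 1
\emph{divisorial}; consult Section~\ref{sec1} for the other definitions. The next
result is contained in Theorem~\ref{self} and Corollary~\ref{tachikawa}.

\begin{intthm}\label{introself}
Let $R$ be a normal toric ring over a field, and let $A$ be a divisorial
$R$-module.
\begin{enumerate}[\quad\rm(a)]
\item If $\tor_i^R(A,A)=0$ for $i\gg0$, then $A\cong R$.
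\item If $\ext^i_R(A,A\oplus R)=0$ for $i\gg0$, then $A\cong R$.
\item If $\ext^i_R(\omega,R)=0$ for $i\gg0$, then $R$ is Gorenstein.
\end{enumerate}
\end{intthm}

With ``$i\geq1$'' in place of ``$i\gg0$'', part (b) is a case of the
Auslander-Reiten conjecture for Cohen-Macaulay normal rings, proved by Kimura,
Otake and Takahashi~\cite{kot}.

Our second topic is the classification of semidualizing modules. A finitely
generated module $C$ is \emph{semidualizing} if the homothety map
$R\to\rhom_R(C,C)$ is an isomorphism; the \emph{trivial} ones are $R$ and
$\omega$. There are no others over Veronese rings~\cite{cd}, over determinantal
rings~\cite{sw}, or over nonmodular invariant rings of cyclic groups of prime
power order, the last by a theorem of Sanders~\cite{sanders}. Sanders asked
whether mild singularities, for instance rational ones, always have this
property. Tensor products and certain ladder determinantal rings~\cite{sss}
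have nontrivial semidualizing modules, but their singularities are not
isolated. Section~\ref{sec5} shows that this is unavoidable for toric rings.

\begin{intthm}\label{introiso}
Let $R$ be a normal toric ring with an isolated singularity, and let $A$ and
$B$ be divisorial $R$-modules.
\begin{enumerate}[\quad\rm(a)]
\item One has $\tor_i^R(A,B)=0$ for $i\gg0$ if and only if $A\cong R$ or
$B\cong R$.
\item One has $\ext^i_R(A,B)=0$ for $i\gg0$ if and only if $A\cong R$ or
$B\cong\omega$.
\item Every semidualizing $R$-module is trivial.
\end{enumerate}
\end{intthm}

In addition, Proposition~\ref{cyclic} extends the graded form of Sanders'
theorem to cyclic groups of any order that act faithfully on one of the
variables. Section~\ref{sec6} shows that his question has a negative answer for
isolated singularities that are only assumed to be rational.

\begin{intthm}\label{introex}
Let $1\leq s<d$ and $d\geq3$. Over any algebraically closed field of
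characteristic $0$ there is a $d$-dimensional standard graded domain with an
isolated rational singularity and at least $2^s$ nonisomorphic semidualizing
modules.
\end{intthm}

Theorems~\ref{introself} and~\ref{introiso} are proved with multigraded Hilbert
series. Eventual vanishing of Tor or Ext gives a multiplicative identity between
such series; this idea is due to Avramov and Buchweitz~\cite{ab} and to Avramov,
Buchweitz and Sally~\cite{absally}, and Hilbert series are also the main tool for the
graded result in~\cite{lms}. We localize the identity along the extremal rays, in the
spirit of Brion's formula~\cite{brion}. The new point, in Section~\ref{sec2}, is
that the numerator of the Hilbert series of $R$ is a unit or a prime element
along certain subtori of codimension 2. This turns vanishing of homology into
incidence conditions on a family of lines, which are solved in
Section~\ref{sec3}.

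\section{Toric Rings, Divisorial Modules, and K-Polynomials}\label{sec1}

This section fixes our conventions and collects the identities between Hilbert
series that we need.

\begin{notn}\label{setup}
Let $k$ be a field, $M$ a lattice of rank $d$, and
$\sigma\subset M\otimes\mathbb{R}$ a pointed rational polyhedral cone of
dimension $d$. The associated \emph{normal toric ring} is the $M$-graded ring
$$R=k[\sigma\cap M]=\textstyle\bigoplus_{m\in\sigma\cap M}k\,x^m.$$
Let $P\subset M$ be the set of primitive generators of the extremal rays of
$\sigma$. Two elements of $P$ are \emph{adjacent}, or \emph{neighbors}, if they
span a 2-dimensional face. Let $v=(v_1,\ldots,v_n)\colon M\to\ZZ^n$ list the
primitive linear forms that define the facets of $\sigma$. For $p\in P$ and
$\alpha\in\ZZ^n$ we set
$$I(p)=\{i\mid v_i(p)=0\},\qquad
R(\alpha)=\operatorname{span}_k\{x^m\mid m\in M,\ v_i(m)\geq\alpha_i\text{ for all }i\}.$$
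\end{notn}

The next facts can be found in~\cite[Chapters 1, 4 and 6]{bg}
and~\cite[Lectures 2 and 3]{ziegler}.

\begin{fact}\label{facts}
\begin{enumerate}[\quad\rm(a)]
\item\label{facts1}
The ring $R$ is a Cohen-Macaulay normal domain with canonical module
$\omega=R(1,\ldots,1)$. Up to isomorphism, the divisorial $R$-modules are
the modules $R(\alpha)$, and $R(\alpha)\cong R(\beta)$ if and only if
$\alpha-\beta\in v(M)$.
\item\label{facts2}
Any three distinct elements of $P$ are linearly independent. The adjacency graph
on $P$ is connected, and if $d\geq3$, then each element of $P$ has at least two
neighbors.
\item\label{facts3}
If $d\geq2$, then each index $i$ belongs to some $I(p)$. If $p$ and $q$ are
adjacent, then the common kernel on $M\otimes\QQ$ of the $v_i$ with
$i\in I(p)\cap I(q)$ is $\QQ p+\QQ q$.
\end{enumerate}
\end{fact}

\begin{disc}
Let $\m$ be the maximal monomial ideal of $R$. Every divisorial $R_\m$-module is
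isomorphic to some $R(\alpha)_\m$, and a graded module is zero if its
localization at $\m$ is zero. Hence Theorems~\ref{introself} and~\ref{introiso}
also hold for the local ring $R_\m$.
\end{disc}

\begin{notn}\label{slice}
Fix $p\in P$, and write $m\mapsto\overline m$ for the projection of $M$ onto the
lattice $M/\ZZ p$. The image $\sigma\slc p$ of $\sigma$ is a pointed cone of
dimension $d-1$, whose facets are defined by the $v_i$ with $i\in I(p)$. For a
graded $R$-module $N$ we set $N\slc p=N/(x^p-1)N$. This module is graded by
$M/\ZZ p$, and it depends only on $N[x^{-p}]$.

The ring $R\slc p$ is the toric ring of $\sigma\slc p$. If $A=R(\alpha)$, then
$A\slc p$ is the divisorial $R\slc p$-module defined by $(\alpha_i)_{i\in I(p)}$.
A splitting $M\cong M/\ZZ p\oplus\ZZ p$ gives compatible isomorphisms
\begin{equation}\label{laurent}
R[x^{-p}]\cong R\slc p[x^{\pm p}],\qquad A[x^{-p}]\cong A\slc p[x^{\pm p}].
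\end{equation}
\end{notn}

\begin{defn}\label{weights}
A complex $N$ of graded $R$-modules is \emph{finite} if
$\bigoplus_i\HH_i(N)$ is finitely generated. A finite complex $N$ is
\emph{locally trivial with weights} $(a_p)_{p\in P}$ if, for each $p\in P$, one has
$\HH_i(N)[x^{-p}]=0$ for $i\neq0$ and $\HH_0(N)[x^{-p}]$ is free on one
generator of degree $a_p\in M$.

A \emph{system of weights} for $\alpha\in\ZZ^n$ is a family $(a_p)_{p\in P}$ in
$M$ such that $v_i(a_p)=\alpha_i$ for all $p\in P$ and $i\in I(p)$. If
$R(\alpha)\slc p$ is free for each $p$, then $\alpha$ has a system of weights by
Fact~\ref{facts}\eqref{facts1}, and $R(\alpha)$ is locally trivial with these
weights.
\end{defn}

\begin{notn}\label{kpoly}
Let $\Lambda=\CC[M]$ be the group algebra, with basis $(t^m)_{m\in M}$, and let
$f\mapsto f^*$ be the $\CC$-algebra involution given by $t^m\mapsto t^{-m}$.
The \emph{Hilbert series} and the \emph{K-polynomial} of a finite complex $N$ are
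$$H_N=\sum_{i,m}(-1)^i\dim_k\HH_i(N)_m\,t^m,\qquad K_N=H_N\prod_{p\in P}(1-t^p).$$
We compute with these in the ring of formal series supported in finitely many
translates of $\sigma$. The ring $R$ is module-finite over the polynomial ring
$Q=k[X_p\mid p\in P]$ via $X_p\mapsto x^p$. Finite graded free resolutions over
$Q$ show that $K_N\in\Lambda$. Finally, we set $N^\dagger=\rhom_R(N,\omega)$,
which is again a finite complex.
\end{notn}

The next lemma is a multigraded form of results from~\cite{ab,absally}.

\begin{lem}\label{identities}
Let $A$ be a finitely generated graded $R$-module and $N$ a finite complex.
\begin{enumerate}[\quad\rm(a)]
\item\label{id1}
If $A\lot_RN$ is finite, then $K_AK_N=K_RK_{A\lot_RN}$. In particular, $K_R$
divides $K_AK_N$ in $\Lambda$.
\item\label{id2}
There is a unit $\varepsilon\in\Lambda$ such that $K_{N^\dagger}=\varepsilon K_N^*$.
\item\label{id3}
One has $A\lot_RN^\dagger\simeq\rhom_R(A,N)^\dagger$. Hence, if
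$\ext^i_R(A,N)=0$ for $i\gg0$, then $A\lot_RN^\dagger$ is finite.
\end{enumerate}
\end{lem}

\begin{proof}
\eqref{id1} We may assume that $N$ is a bounded complex of finitely generated
graded modules. Let $F$ be the minimal graded free resolution of $A$. The degrees
of its basis elements lie in finitely many translates of $\sigma$, and by
minimality each degree occurs only finitely often. Thus the series
$f=\sum_{i,m}(-1)^i\dim_k(F_i\otimes_Rk)_m\,t^m$ is defined, and each graded piece
of $F$ and of $F\otimes_RN$ is finite dimensional. Euler characteristics give
$H_A=fH_R$ and $H_{A\lot_RN}=fH_N$, and the identity follows.

\eqref{id2} Up to a shift of homological and internal degrees, one has
$\omega\simeq\rhom_Q(R,Q)$, and hence $N^\dagger\simeq\rhom_Q(N,Q)$. Now dualize a
finite graded free resolution of $N$ over $Q$.

\eqref{id3} This is the Hom-evaluation isomorphism, which applies because $\omega$
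has finite injective dimension.
\end{proof}

\begin{lem}\label{congruence}
Fix $p\in P$, and write $\overline K$ for the image of $K\in\Lambda$ in
$\Lambda/(1-t^p)=\CC[M/\ZZ p]$.
\begin{enumerate}[\quad\rm(a)]
\item\label{cong1}
For each finitely generated graded $R$-module $N$ one has
$$\overline{K_N}=H_{N\slc p}\prod_{s\in P\smallsetminus\{p\}}(1-t^{\overline s}).$$
In particular, $\overline{K_R}\neq0$.
\item\label{cong2}
If $N$ is a locally trivial complex with weights $(a_p)$, then
$K_N\equiv t^{a_p}K_R$ modulo $1-t^p$.
\end{enumerate}
\end{lem}

\begin{proof}
\eqref{cong1} Let $G$ be a finite graded free resolution of $N$ over $Q$. The
element $X_p-1$ is regular on every $M$-graded $Q$-module. Hence $G/(X_p-1)G$ is
a free resolution of $N\slc p$ over $k[X_s\mid s\neq p]$, graded by $M/\ZZ p$.
The variables have nonzero degrees $\overline s$ in the pointed cone
$\sigma\slc p$, so the formula follows by taking Euler characteristics.

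\eqref{cong2} Apply part~\eqref{cong1} to each homology module of $N$.
\end{proof}

\section{Orders of Vanishing along Subtori}\label{sec2}

In this section we study the divisibility relation of
Lemma~\ref{identities}\eqref{id1} in certain 2-dimensional localizations of
$\Lambda$.

\begin{notn}\label{subtori}
Fix distinct $p,q\in P$. In $M/\ZZ p$, write $\overline q=jw$ with $w$ primitive
and $j\geq1$. The ring
$$\Lambda/(1-t^p,1-t^q)=\CC[M/(\ZZ p+\ZZ q)]=\CC[M/\ZZ p]/(1-t^{jw})$$
is reduced. The irreducible components of its spectrum are the varieties
$Y_\zeta$ defined by $t^w=\zeta$, where $\zeta^j=1$. We call them the
\emph{components of $(p,q)$}, and we call $Y_1$ the \emph{identity component}. For
$m\in M$ one has
\begin{equation}\label{chars}
\begin{split}
t^m=1\text{ on }Y_1&\iff m\in\QQ p+\QQ q,\\
t^m=1\text{ on every }Y_\zeta&\iff m\in\ZZ p+\ZZ q.
\end{split}
\end{equation}
For a component $Y$, let $\OO_Y$ be the localization of $\Lambda$ at the prime
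ideal of $Y$. It is a regular local ring of dimension 2 with maximal ideal
$\n_Y=(1-t^p,1-t^q)$. For $Y=Y_\zeta$ we set $Y^*=Y_{\zeta^{-1}}$; the involution
of $\Lambda$ extends to an isomorphism $\OO_Y\cong\OO_{Y^*}$.

We say that $Y$ is \emph{simple} if $K_R\notin\n_Y^2$.
\end{notn}

The next result is the main tool of this paper.

\begin{prop}\label{simple}
Let $p,q\in P$ be distinct.
\begin{enumerate}[\quad\rm(a)]
\item\label{simple1}
If $R\slc p$ is regular, then every component of $(p,q)$ is simple.
\item\label{simple2}
If $p$ and $q$ are adjacent, then every component of $(p,q)$ is simple.
\item\label{simple3}
If $p$ and $q$ lie in a $3$-dimensional face of $\sigma$, then the identity
component of $(p,q)$ is simple.
\end{enumerate}
\end{prop}

\begin{proof}
The element $t^w-\zeta$ is prime in $\CC[M/\ZZ p]$. To prove that $Y_\zeta$ is
simple, it therefore suffices to show that $(t^w-\zeta)^2$ does not divide
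$\overline{K_R}$. For $s\in P\smallsetminus\{p,q\}$, the vectors $\overline s$ and
$w$ are linearly independent by Fact~\ref{facts}\eqref{facts2}, so $t^w-\zeta$ does
not divide $1-t^{\overline s}$. On the other hand, it divides $1-t^{\overline q}$
exactly once.

\eqref{simple1} The monoid of $R\slc p$ is free, so $H_{R\slc p}$ is the reciprocal
of a product of binomials $1-t^e$. By Lemma~\ref{congruence}\eqref{cong1}, the
element $\overline{K_R}$ divides $\prod_{s\neq p}(1-t^{\overline s})$. This product
is divisible by $t^w-\zeta$ exactly once.

For the other two parts, let $F$ be a face of $\sigma$ containing $p$ and $q$.
Choose a linear form $\xi\colon M\to\ZZ$ that is nonnegative on $\sigma$ and whose
zero set on $\sigma$ is $F$. It induces a $\ZZ$-grading of $\CC[M/\ZZ p]$ in which
$t^w-\zeta$ is homogeneous of degree 0. Thus, if $(t^w-\zeta)^2$ divides
$\overline{K_R}$, then it divides the degree 0 part $L$ of $\overline{K_R}$. All
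factors in the formula of Lemma~\ref{congruence}\eqref{cong1} are supported in
$\sigma\slc p$, where $\xi\geq0$. Hence $L$ is the product of their degree 0 parts:
\begin{equation}\label{initial}
L=\Bigl(\sum_{m\in\overline F\cap(M/\ZZ p)}t^m\Bigr)
\prod_{s\in(F\cap P)\smallsetminus\{p\}}(1-t^{\overline s}).
\end{equation}
Here $\overline F$ is the image of $F$ in $\sigma\slc p$.

\eqref{simple2} Let $F$ be the face spanned by $p$ and $q$. Then $\overline F$ is
the ray through $w$, and~\eqref{initial} reads $L=(1-t^{jw})/(1-t^w)$. This is
nonzero and has no repeated factor.

\eqref{simple3} By part~\eqref{simple2} we may assume that $p$ and $q$ are not
adjacent. Let $F$ be the given face, and let $s_1,s_2$ be the two neighbors of $p$
in $F$. The cone $\overline F$ is spanned by $\overline{s_1}$ and $\overline{s_2}$.
Let $W$ be the sum of the $t^m$, where $m$ runs over the lattice points in
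$[0,1)\overline{s_1}+[0,1)\overline{s_2}$. The series in~\eqref{initial} equals
$W/\bigl((1-t^{\overline{s_1}})(1-t^{\overline{s_2}})\bigr)$, and so
$$L=W\prod_{s\in(F\cap P)\smallsetminus\{p,s_1,s_2\}}(1-t^{\overline s}).$$
The value of $W$ at the identity of the torus is positive, so $t^w-1$ does not
divide $W$. Therefore $t^w-1$ divides $L$ exactly once, through the factor with
$s=q$.
\end{proof}

\begin{lem}\label{divides}
Let $p,q\in P$ be distinct, and let $Y$ be a component of $(p,q)$.
\begin{enumerate}[\quad\rm(a)]
\item\label{div1}
Let $N$ be a locally trivial complex with weights $(a_p)$. If $K_R$ divides $K_N$
in $\OO_Y$, then $t^{a_p-a_q}=1$ on $Y$.
\item\label{div2}
Let $A$ and $N$ be as in Lemma~\ref{identities}, with $A\lot_RN$ finite. If $Y$ is
simple, then $K_R$ divides $K_A$ or $K_N$ in $\OO_Y$.
\end{enumerate}
\end{lem}

\begin{proof}
\eqref{div1} Write $K_N=hK_R$ with $h\in\OO_Y$. The ring $\OO_Y/(1-t^p)$ is a
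localization of the domain $\CC[M/\ZZ p]$, and $K_R$ is nonzero in it by
Lemma~\ref{congruence}\eqref{cong1}. Hence Lemma~\ref{congruence}\eqref{cong2}
gives $h\equiv t^{a_p}$ modulo $1-t^p$. In the same way $h\equiv t^{a_q}$ modulo
$1-t^q$, and so $t^{a_p}\equiv t^{a_q}$ modulo $\n_Y$.

\eqref{div2} As $\OO_Y$ is regular and $K_R\notin\n_Y^2$, the element $K_R$ is a
unit or a prime of $\OO_Y$. Now apply Lemma~\ref{identities}\eqref{id1}.
\end{proof}

\section{Concurrent Lines}\label{sec3}

The results of this section are elementary. They convert the information about
pairs $(p,q)$ from Section~\ref{sec2} into global statements. We assume $d\geq2$
throughout the section.

\begin{defn}\label{lines}
A \emph{family of lines} is a family $\ell=(\ell_p)_{p\in P}$ of affine lines in
$M\otimes\QQ$ such that $\ell_p$ has direction $p$. It is \emph{concurrent on}
$S\subseteq P$ if the lines $\ell_p$ with $p\in S$ have a common point, and it is
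\emph{concurrent} if this holds for $S=P$. The lines \emph{associated} to a family
$(a_p)$ in $M$ are $\ell_p=a_p+\QQ p$.
\end{defn}

\begin{disc}\label{linefacts}
Let $(a_p)$ be a system of weights for $\alpha\in\ZZ^n$, with associated lines
$\ell$. For $p\neq q$, the lines $\ell_p$ and $\ell_q$ have at most one common point.
They meet if and only if $a_p-a_q\in\QQ p+\QQ q$, and they meet in a point of $M$
if $a_p-a_q\in\ZZ p+\ZZ q$. Fact~\ref{facts}\eqref{facts3} has two consequences.
\begin{enumerate}[\quad\rm(a)]
\item\label{lf1}
If $p$ and $q$ are adjacent, then $\ell_p$ and $\ell_q$ meet, because
$v_i(a_p-a_q)=0$ for $i\in I(p)\cap I(q)$.
\item\label{lf2}
If all the lines pass through a point $\theta\in M$, then $\alpha=v(\theta)$,
because $v_i(\theta)=v_i(a_p)=\alpha_i$ for $i\in I(p)$.
\end{enumerate}
\end{disc}

\begin{lem}\label{onefamily}
Let $\ell$ be a family of lines.
\begin{enumerate}[\quad\rm(a)]
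\item\label{one1}
Let $p,q,s\in P$ be distinct. If $\ell_p$ and $\ell_q$ meet at $\theta$, and
$\ell_s$ meets both of them, then $\theta\in\ell_s$.
\item\label{one2}
If $\ell_p$ and $\ell_q$ meet whenever $p$ and $q$ lie in a face of dimension at
most $3$, then $\ell$ is concurrent.
\end{enumerate}
\end{lem}

\begin{proof}
\eqref{one1} Otherwise $\ell_s$ contains two distinct points of the plane through
$\ell_p$ and $\ell_q$. Then $s\in\QQ p+\QQ q$, contrary to
Fact~\ref{facts}\eqref{facts2}.

\eqref{one2} If $d=2$, then there are only two lines, so assume $d\geq3$. For a
2-dimensional face $E$ spanned by $p$ and $q$, let $\theta_E$ be the common point
of $\ell_p$ and $\ell_q$. By part~\eqref{one1}, the family is concurrent on
$F\cap P$ for each 3-dimensional face $F$. Hence $\theta_E$ is the same for all
$E\subset F$.

The faces of $\sigma$ of dimensions 2 and 3 that contain a given $p$ correspond
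to the faces of $\sigma\slc p$ of dimensions 1 and 2. As the adjacency graph of
$\sigma\slc p$ is connected, $\theta_E$ is the same for all $E$ containing $p$. As
the adjacency graph of $\sigma$ is connected, $\theta_E$ is independent of $E$.
This point lies on every line of the family.
\end{proof}

\begin{lem}\label{twofamilies}
Let $\ell$ and $\ell'$ be families of lines that satisfy the following conditions
for all distinct $p,q\in P$:
\begin{enumerate}[\quad\rm(1)]
\item $\ell_p$ meets $\ell_q$, or $\ell'_p$ meets $\ell'_q$; and
\item if $p$ and $q$ are adjacent, then both of these hold.
\end{enumerate}
Then $\ell$ or $\ell'$ is concurrent.
\end{lem}

\begin{proof}
The case $d=2$ is immediate from (2), so assume $d\geq3$. Choose $S\subseteq P$ of
largest cardinality such that one of the families, say $\ell$, is concurrent on
$S$. Suppose $S\neq P$. By maximality and Lemma~\ref{onefamily}\eqref{one1}, each
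line $\ell_r$ with $r\notin S$ meets at most one line $\ell_s$ with $s\in S$. In
particular, each $r\notin S$ has at most one neighbor in $S$.

Since the adjacency graph is connected, some $p\notin S$ has a neighbor $q\in S$.
As $p$ has at least two neighbors, it also has a neighbor $r\notin S$. The line
$\ell_p$ meets $\ell_q$, so it meets no other $\ell_s$ with $s\in S$. Conditions (1)
and (2) now show that $\ell'_p$ meets $\ell'_s$ for every $s\in S$. Also, $\ell'_r$
meets $\ell'_p$ by (2), and it meets $\ell'_s$ for all but at most one $s\in S$ by (1).
Lemma~\ref{onefamily}\eqref{one1} implies that $\ell'$ is concurrent on a set
consisting of $p$, $r$, and all but at most one element of $S$. This set is
larger than $S$, a contradiction.
\end{proof}

\section{Self-Tor and Self-Ext}\label{sec4}

This section contains the proof of Theorem~\ref{introself}. No assumption is made
on the singular locus of $R$.

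\begin{thm}\label{self}
Let $R$ be a normal toric ring and $A$ a divisorial $R$-module. Assume that one of
the following conditions holds:
\begin{enumerate}[\quad\rm(i)]
\item\label{self1} $\tor_i^R(A,A)=0$ for $i\gg0$;
\item\label{self2} $\ext^i_R(A,A\oplus R)=0$ for $i\gg0$.
\end{enumerate}
Then $A\cong R$.
\end{thm}

\begin{proof}
We may take $A=R(\alpha)$, and we argue by induction on $d$. If $d\leq1$, then $R$
is $k$ or a polynomial ring in one variable, and $A$ is free. Assume $d\geq2$.

By~\eqref{laurent}, each of the two conditions passes from $A$ to the
$R\slc p$-module $A\slc p$. By induction, $A\slc p$ is free for every $p\in P$. Thus
$\alpha$ has a system of weights $(a_p)$, and $A$ is locally trivial with these
weights.

\emph{Claim.} If $Y$ is a component of $(p,q)$ such that $Y$ and $Y^*$ are simple,
then $t^{a_p-a_q}=1$ on $Y$.

Suppose not. Then we also have $t^{a_p-a_q}\neq1$ on $Y^*$, and
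Lemma~\ref{divides}\eqref{div1} gives
\begin{equation}\label{notdiv}
K_R\nmid K_A\ \text{ in }\OO_Y\qquad\text{and}\qquad K_R\nmid K_A\ \text{ in }\OO_{Y^*}.
\end{equation}
Under condition~\eqref{self1}, this contradicts Lemma~\ref{divides}\eqref{div2} with
$N=A$.

Assume condition~\eqref{self2}. The complexes $A\lot_RA^\dagger$ and
$A\lot_RR^\dagger$ are finite by Lemma~\ref{identities}\eqref{id3}. From
Lemma~\ref{divides}\eqref{div2} and~\eqref{notdiv} we conclude that $K_R$ divides
both $K_{A^\dagger}$ and $K_{R^\dagger}$ in $\OO_Y$. By
Lemma~\ref{identities}\eqref{id2}, this means that
$$K_R\mid K_A^*\qquad\text{and}\qquad K_R\mid K_R^*\qquad\text{in }\OO_Y.$$
Now $K_R$ is in $\n_Y$ by~\eqref{notdiv}, while $K_R^*$ is not in $\n_Y^2$ because
$Y^*$ is simple. Hence $K_R^*/K_R$ is a unit of $\OO_Y$, and so $K_R^*$ divides
$K_A^*$ in $\OO_Y$. Applying the involution, we find that $K_R$ divides $K_A$ in
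$\OO_{Y^*}$. This contradicts~\eqref{notdiv} and proves the claim.

Let $\ell$ be the family of lines associated to $(a_p)$. We combine the claim with
Proposition~\ref{simple} and~\eqref{chars}, noting that $Y_1^*=Y_1$. If $p$ and $q$
are adjacent, then $a_p-a_q\in\ZZ p+\ZZ q$, so $\ell_p$ and $\ell_q$ meet in a point
of $M$. If $p$ and $q$ lie in a 3-dimensional face, then
$a_p-a_q\in\QQ p+\QQ q$, so $\ell_p$ and $\ell_q$ meet.
Lemma~\ref{onefamily}\eqref{one2} shows that all the lines pass through one point
$\theta$, and any adjacent pair shows that $\theta\in M$. Therefore
$\alpha=v(\theta)$ by Remark~\ref{linefacts}\eqref{lf2}, and $A\cong R$.
\end{proof}

\begin{cor}\label{tachikawa}
Let $R$ be a normal toric ring. If $\ext^i_R(\omega,R)=0$ for $i\gg0$, then $R$ is
Gorenstein.
\end{cor}

\begin{proof}
The module $\omega$ is divisorial and $\ext^i_R(\omega,\omega)=0$ for $i\geq1$.
Hence $\omega\cong R$ by Theorem~\ref{self}.
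\end{proof}

\begin{disc}
Neither summand can be omitted from condition~\eqref{self2}. If $R$ is not
Gorenstein, then $\omega$ is not free and has no self-extensions. If $R$ is
Gorenstein, then every module $A$ satisfies $\ext^i_R(A,R)=0$ for $i>d$.
\end{disc}

\section{Isolated Singularities and Semidualizing Modules}\label{sec5}

We now consider two different modules. The ring $R$ has an \emph{isolated
singularity} if it is regular away from $\m$. In this case each $R\slc p$ is
regular by~\eqref{laurent}, hence a polynomial ring, and so each
$\alpha\in\ZZ^n$ has a system of weights. The next two results contain
Theorem~\ref{introiso} from the introduction.

\begin{thm}\label{isolated}
Let $R$ be a normal toric ring with an isolated singularity, and let $A$ and $B$ be
divisorial $R$-modules.
\begin{enumerate}[\quad\rm(a)]
\item\label{iso1}
One has $\tor^R_i(A,B)=0$ for $i\gg0$ if and only if $A\cong R$ or $B\cong R$.
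\item\label{iso2}
One has $\ext_R^i(A,B)=0$ for $i\gg0$ if and only if $A\cong R$ or $B\cong\omega$.
\end{enumerate}
\end{thm}

\begin{proof}
Only the forward implications need proof, and we may assume $d\geq2$. Write
$A=R(\alpha)$ and $B=R(\beta)$. In part~\eqref{iso1} set $N=B$ and $\gamma=\beta$.
In part~\eqref{iso2} set $N=B^\dagger$ and $\gamma=(1,\ldots,1)-\beta$. Then
$A\lot_RN$ is finite, in the second case by Lemma~\ref{identities}\eqref{id3}.

Let $(a_p)$ and $(c_p)$ be systems of weights for $\alpha$ and $\gamma$, with
associated lines $\ell$ and $\ell'$. The complex $N$ is locally trivial with
weights $(c_p)$; in the second case this holds because $B[x^{-p}]$ and
$\omega[x^{-p}]$ are free. By Fact~\ref{facts}\eqref{facts1} it suffices to show
that $\alpha$ or $\gamma$ is in $v(M)$.

Fix distinct $p,q\in P$, and let $a$ and $c$ be the images of $a_p-a_q$ and
$c_p-c_q$ in the group $M/(\ZZ p+\ZZ q)$. Every component of $(p,q)$ is simple by
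Proposition~\ref{simple}\eqref{simple1}. Lemma~\ref{divides} therefore shows that
$(1-t^a)(1-t^c)$ vanishes on every component. As $\CC[M/(\ZZ p+\ZZ q)]$ is reduced,
we get $1+t^{a+c}=t^a+t^c$ in this group algebra, and so $a=0$ or $c=0$. We have
proved the following statement.
\begin{equation}\label{dichotomy}
\text{Either $\ell_p$ and $\ell_q$, or $\ell'_p$ and $\ell'_q$, meet in a point of $M$.}
\end{equation}

By~\eqref{dichotomy} and Remark~\ref{linefacts}\eqref{lf1}, the hypotheses of
Lemma~\ref{twofamilies} hold. The rest of the argument is symmetric in the two
families, so we assume that the lines of $\ell$ pass through a point $\theta$. If
$\theta\in M$, then $\alpha\in v(M)$ by Remark~\ref{linefacts}\eqref{lf2}. If
$\theta\notin M$, then no two lines of $\ell$ meet in a point of $M$, so any two
lines of $\ell'$ do. By Lemma~\ref{onefamily}\eqref{one1}, the lines of $\ell'$ then
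pass through one point of $M$, and $\gamma\in v(M)$.
\end{proof}

\begin{fact}\label{sdfacts}
Let $C$ be a semidualizing module over a normal toric ring $R$. Then $C$ is
divisorial and maximal Cohen-Macaulay, the complex $C^\dagger$ is a semidualizing
module, and $C^{\dagger\dagger}\cong C$; see~\cite[(2.12)]{christensen}
and~\cite{sw}. Lemma~\ref{identities}\eqref{id3} gives
$C\lot_RC^\dagger\simeq\omega$.
\end{fact}

\begin{cor}\label{trivial}
Over a normal toric ring with an isolated singularity, every semidualizing module
is isomorphic to $R$ or to $\omega$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{isolated}\eqref{iso2} with $A=B=C$.
\end{proof}

For cyclic quotient singularities, the same conclusion holds under a weaker
hypothesis than isolatedness. That hypothesis is automatic for a faithful diagonal
action of a cyclic group of prime power order, which is the situation
of~\cite{sanders}.

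\begin{prop}\label{cyclic}
Grade $S=k[x_1,\ldots,x_d]$ by $\ZZ/r\ZZ$ with $\deg x_i=c_i$, and assume that
$c_1$ is a unit modulo $r$. Then every semidualizing module over $R=S_0$ is
trivial.
\end{prop}

\begin{proof}
Set $e=\gcd(r,c_2,\ldots,c_d)$. In each monomial of $R$ the exponent of $x_1$ is
divisible by $e$. We may therefore replace $x_1$ by $x_1^e$, the integer $r$ by
$r/e$, and $c_i$ by $c_i/e$ for $i\geq2$. After this, any $d-1$ of the $c_i$
generate $\ZZ/r\ZZ$. If $r=1$, then $R$ is a polynomial ring. So we may assume that
$r>1$, that $d\geq2$, and that $c_2\neq0$ in $\ZZ/r\ZZ$.

The ring $R$ is toric, the forms $v_i$ are the exponents of the variables, and each
$R(\alpha)$ is a monomial multiple of a graded piece $S_a$. Let $C$ be
semidualizing, with $C\cong S_a$ and $C^\dagger\cong S_b$. By Fact~\ref{sdfacts},
the module $S_a\otimes_RS_b$ is divisorial and the higher Tor modules vanish. Thus
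multiplication identifies $S_a\otimes_RS_b$ with a divisorial monomial submodule of
$S_{a+b}$. For each $i$, both $S_a$ and $S_b$ contain monomials not divisible by
$x_i$, so this submodule is all of $S_{a+b}$. Let $H_a$ denote the $\ZZ^d$-graded
Hilbert series of $S_a$. Lemma~\ref{identities}\eqref{id1} yields
$H_aH_b=H_0H_{a+b}$.

Let $G\subset\CC$ be the group of $r$th roots of unity, and set
$W_g=\prod_i(1-g^{c_i}t_i)^{-1}$. Molien's formula reads
$rH_a=\sum_{g\in G}g^{-a}W_g$. Hence
$$0=2r^2(H_0H_{a+b}-H_aH_b)=\sum_{g,h\in G}(g^{-a}-h^{-a})(g^{-b}-h^{-b})W_gW_h.$$
Let $\zeta$ generate $G$. Multiply this identity by $(1-\zeta^{c_1}t_1)(1-t_2)$,
then set $t_1=\zeta^{-c_1}$, and then set $t_2=1$. The terms with $g=h$ are zero.
Since $c_1$ is a unit and $\zeta^{c_2}\neq1$, another term survives only if one of
$g,h$ is $\zeta$ and the other lies in $G'=\{h\in G\mid h^{c_2}=1\}$. After
cancelling a nonzero common factor, we obtain
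$$\sum_{h\in G'}\frac{(\zeta^{-a}-h^{-a})(\zeta^{-b}-h^{-b})}{1-(h/\zeta)^{c_1}}
\prod_{i\geq3}\frac1{1-h^{c_i}t_i}=0.$$
The tuples $(h^{c_3},\ldots,h^{c_d})$ with $h\in G'$ are distinct, because
$c_2,\ldots,c_d$ generate $\ZZ/r\ZZ$. The coefficients of the displayed products
are therefore distinct characters of the monoid $\mathbb{N}^{d-2}$, so the products
are linearly independent. The term with $h=1$ gives
$(\zeta^{-a}-1)(\zeta^{-b}-1)=0$. Hence $C\cong R$ or $C^\dagger\cong R$, and in the
second case $C\cong\omega$.
\end{proof}

\section{Distinguishing between Toric and Rational Singularities}\label{sec6}

The purpose of this section is to show that both hypotheses of
Theorem~\ref{introiso} are needed. We start with the standard source of nontrivial
semidualizing modules; see, e.g.,~\cite{sw}.

\begin{ex}\label{tensor}
Let $R_1,\ldots,R_s$ be normal toric rings over $k$ with canonical modules
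$\omega_i$, and set $T=R_1\otimes_k\cdots\otimes_kR_s$. For
$J\subseteq\{1,\ldots,s\}$, let $C_J$ be the tensor product of the $\omega_i$ with
$i\in J$ and the $R_i$ with $i\notin J$. The ring $T$ is toric, and $C_J$ is
semidualizing by the K\"unneth formula. If $s=2$ and neither factor is Gorenstein,
then $C_{\{1\}}$ and $C_{\{2\}}$ are nontrivial and Tor-independent. Thus all three
parts of Theorem~\ref{introiso} fail for $T$.
\end{ex}

A general linear section of such a ring can have an isolated singularity. The next
result, which is Theorem~\ref{introex}, shows that this singularity can be kept
rational. We use the criterion of Flenner~\cite{flenner} and
Watanabe~\cite{watanabe}: a positively graded Cohen-Macaulay normal domain over a
field of characteristic 0 with an isolated singularity has rational singularities
if and only if its $a$-invariant is negative.

\begin{prop}\label{rational}
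Let $k$ be algebraically closed of characteristic $0$, and let $1\leq s<d$ and
$d\geq3$. There is a $d$-dimensional standard graded $k$-domain with an isolated
rational singularity and at least $2^s$ nonisomorphic semidualizing modules.
\end{prop}

\begin{proof}
Choose distinct primes $m_1,\ldots,m_s\geq d-2$, and let $R_i$ be the homogeneous
coordinate ring of the Segre variety $\mathbb{P}^1\times\mathbb{P}^{m_i}$. This is a
normal toric ring with an isolated singularity. It has dimension $m_i+2$, Hilbert
series $(1+m_it)/(1-t)^{m_i+2}$, and type $m_i$. Form $T$ and $C_J$ as in
Example~\ref{tensor}, and set $e=\dim(T)\geq d$.

Let $R$ be the quotient of $T$ by $e-d$ general linear forms. These form a regular
sequence, so $R$ is Cohen-Macaulay of dimension $d$, with Hilbert series
$\prod_i(1+m_it)/(1-t)^d$. The singular locus of $\proj(T)$ has codimension at least
$\min_i(m_i+2)\geq d$, so it is disjoint from the $(d-1)$-dimensional linear section
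$\proj(R)$. By Bertini's theorem, $\proj(R)$ is smooth. Thus $R$ has an isolated
singularity, and it is a normal domain by Serre's criterion. Its $a$-invariant is
$s-d<0$, so its singularity is rational.

The linear forms are also regular on the maximal Cohen-Macaulay module $C_J$. Since
$R$ has finite projective dimension over $T$, we obtain
$$\rhom_R(C_J\otimes_TR,C_J\otimes_TR)\simeq\rhom_T(C_J,C_J)\lot_TR\simeq R,$$
compatibly with homotheties. Hence $C_J\otimes_TR$ is semidualizing. It is minimally
generated by $\prod_{i\in J}m_i$ elements, so these $2^s$ modules are pairwise
nonisomorphic, even after localization at the irrelevant ideal.
\end{proof}

\end{document}
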